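# A short proof of the Ji–Ye theorem on cliques and long cycles through an edge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ji and Ye determined the maximum number of $s$-cliques in a 2-connected $n$-vertex graph with an edge that lies on no cycle of length at least $k$. This settled a conjecture of Ma and Yuan. We give a short proof from first principles that treats all $s\ge 2$ together. The main step is to order the vertices and delete the edge from each vertex to its earliest neighbour. Doing this twice reduces the problem to counting cliques in graphs without long paths, which we do by a pairing argument.

## 1. Introduction

Graphs are finite and simple. We write $N_s(G)$ for the number of $s$-vertex cliques of $G$, with $N_0(G)=1$. We write $\delta(G)$ for the minimum degree and $\vee$ for the join. A single vertex counts as a path.

For $m\ge1$ and $h=rm+t$ with $0\le t<m$, let $Y_{h,m}$ be the disjoint union of $r$ copies of $K_m$ and one $K_t$. Put
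$$g_s(n,k)=N_s(K_2\vee Y_{n-2,\,k-3}).$$
Explicitly, if $n-2=r(k-3)+t$ with $0\le t\le k-4$, then
$$
g_s(n,k)=\begin{cases} r\binom{k-1}{s}+\binom{t+2}{s} & \text{if } s\ge3,\\[3pt] r\binom{k-3}{2}+\binom t2+2(n-2)+1 & \text{if } s=2.\end{cases}
$$

**Theorem 1 (Ji and Ye [7]).** *Let $n\ge3$, $k\ge4$ and $s\ge2$. Let $G$ be a 2-connected $n$-vertex graph with an edge $uv$ that lies on no cycle of length at least $k$. Then $N_s(G)\le g_s(n,k)$.*

The graph $K_2\vee Y_{n-2,k-3}$ shows that the bound is sharp.

### Previous work

The case $s=2$ is due to Fan [4] and Wang and Lv [15]. The clique version was conjectured by Ma and Yuan [12].

Ji and Ye quote the case $s=2$. For $s\ge3$ they take an extremal counterexample and exclude separating pairs of adjacent vertices. They then obtain a dominating vertex using contraction, edge-switching and a lemma of Ji and Chen. They finish with an exact clique bound for graphs of bounded circumference. That bound rests on Luo's clique version [11] of Kopylov's theorem [9], together with a comparison of binomial expressions. Zhang [16] characterized the extremal graphs for $s\ge3$ by the same route. I know of no other proof of Theorem 1.

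### What is new

The proof below quotes no other theorem. It needs no bound for graphs of bounded circumference, no contraction and no analysis of 2-cuts. It has two parts. The first is a reduction that appears to be new.

**Theorem 2.** *Let $uv$ be an edge of a 2-connected graph $G$. Then $G-u-v$ has a spanning subgraph $H$ such that*

1. *$N_s(G)\le N_s(K_2\vee H)$ for all $s\ge2$, and*
2. *for every path of $H$, some $u$–$v$ path of $G$ contains all its vertices.*

The second is the exact clique form of the Erdős–Gallai path theorem [3].

**Theorem 3.** *If an $h$-vertex graph $H$ has no path on more than $m\ge1$ vertices, then $N_s(H)\le N_s(Y_{h,m})$ for all $s\ge0$.*

Theorem 3 is known. For $s=2$ it is due to Faudree and Schelp [6] and Kopylov [9]. For $s\ge3$ it is due to Chakraborti and Chen [1], whose proof uses the case $s=2$. Section 3 gives a short direct proof for all $s$.

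**Proof of Theorem 1.** Take $H$ from Theorem 2. By (2), a path of $H$ on $q$ vertices gives a cycle through $uv$ of length at least $q+2$, so $q\le k-3$. Apply Theorem 3 with $m=k-3$ to each of the three terms in
$$N_s(K_2\vee H)=N_s(H)+2N_{s-1}(H)+N_{s-2}(H).$$
This gives $N_s(G)\le N_s(K_2\vee H)\le N_s(K_2\vee Y_{n-2,k-3})=g_s(n,k)$. ∎

## 2. Proof of Theorem 2

Suppose the vertices of a graph $G$ are linearly ordered, with first vertex $u$, so that every vertex $y\ne u$ has an earlier neighbour. Let $p(y)$ be the earliest neighbour of $y$, so that $p(y)<y$. To **peel** $G$ is to delete all the edges $yp(y)$ and then the vertex $u$, which has become isolated. Call the resulting graph $G'$.

**Lemma 4.**

(a) *$N_s(G)\le N_s(G')+N_{s-1}(G')$ for all $s\ge1$.*

(b) *If $P$ is an $x$–$y$ path in $G'$, then $G$ has an $x$–$u$ path that contains $V(P)$ and whose other vertices are all earlier than $y$.*

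*Proof.* (a) This is clear for $s=1$. Let $s\ge2$, let $Q$ be an $s$-clique of $G$ that is not a clique of $G'$, and let $z$ be its first vertex. Every $y\in Q-z$ is adjacent to $z$, so $p(y)\le z$. Hence every deleted edge $yp(y)$ inside $Q$ has $p(y)=z$, and there is at least one such edge. So $Q-z$ is a clique of $G'$, and it determines $Q$, because $z=\max\{p(y):y\in Q-z\}$.

(b) Start with $P$, keep the end $x$ fixed, and repeat the following step until the other end is $u$. Let $w$ be the other end, and call $z=p(w)$ the *pivot*.

- If $z$ is not on the path, append the edge $wz$. The new end is $z$.
- If the path is $x\dots z\,w'\dots w$, replace it by $x\dots z\,w\dots w'$. The new end is $w'$.

We claim that the pivots strictly decrease. Suppose they have done so up to the current pivot $z$. In the first case, the next pivot, if there is one, is $p(z)<z$. For the second case, note that each previous step added just one edge, joining its pivot to a still later vertex. None of these edges meets $z$, so $zw'$ is an edge of $P$, and hence of $G'$. Thus $z$ is a neighbour of $w'$ other than $p(w')$, and the next pivot is $p(w')<z$.

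The process therefore stops, with an $x$–$u$ path. No vertex is ever lost, and each new vertex is a pivot, so it is at most $p(y)<y$. ∎

**Proof of Theorem 2.** Order $V(G)$ with $u$ first and $v$ last, so that every other vertex has both an earlier and a later neighbour. To build such an order, start with the list $u,v$. While unlisted vertices remain, any component of the graph they induce has two listed neighbours, by 2-connectivity. Take a path through that component between these two neighbours. Insert its interior, in path order, immediately after its earlier end.

Peel $G$ in this order to get $G'$. Join $v$ to the last vertex of each component of $G'$ that does not contain $v$. This gives a connected graph $J\supseteq G'$. Order $V(J)$ by distance from $v$, breaking ties arbitrarily, and peel $J$ to get $H$. All added edges meet $v$, so $H$ is a spanning subgraph of $G-u-v$.

By Lemma 4(a), applied to $G$ and then to $J$,
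$$N_s(G)\le N_s(J)+N_{s-1}(J)\le N_s(H)+2N_{s-1}(H)+N_{s-2}(H).$$
This is (1).

For (2), let $R$ be a path of $H$. By Lemma 4(b) applied to $J$, some path of $J$ starting at $v$ contains $V(R)$. If its first edge is an added edge, remove $v$ from it. In either case we obtain a path $P$ of $G'$ that contains $V(R)$ and starts at the last vertex $x$ of its component of $G'$. Here and below we use the order of $G$.

By Lemma 4(b) applied to $G$, there is a $u$–$x$ path in $G$ that contains $V(P)$ and has no vertex later than $x$. Continue it from $x$ by moving to a later neighbour until $v$ is reached. This is the required $u$–$v$ path. ∎

## 3. Proof of Theorem 3

**Lemma 5.** *Let $H$ be a connected graph with no path on more than $m$ vertices. If $B\subseteq A$ are nonempty subgraphs of $H$ and $A$ has more than $m$ vertices, then $\delta(A)+\delta(B)\le m-1$.*

*Proof.* Put $a=\delta(A)$ and $b=\delta(B)$, and suppose $a+b\ge m$. A longest path of $B$ has at least $b+1$ vertices. Among the paths of $H$ containing at least $b+1$ vertices of $B$, choose $P=y_1\dots y_\ell$ with the most vertices of $A$. After trimming, both ends lie in $A$. Note that $\ell\le m\le a+b$. By the choice of $P$, if a path with vertex set $V(P)$ has an end in $A$, then all neighbours of that end in $A$ lie on $P$.

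Each of the at least $a$ neighbours $y_{i+1}$ of $y_1$ on $P$ gives a path $y_i\dots y_1y_{i+1}\dots y_\ell$. At most $\ell-b-1<a$ vertices of $P$ lie outside $B$, so one of these paths starts in $B$. We may therefore assume that $y_1\in V(B)$.

Now the subsets $\{i:y_1y_{i+1}\in E(H)\}$ and $\{i:y_iy_\ell\in E(H)\}$ of $\{1,\dots,\ell-1\}$ have sizes at least $b$ and $a$, so they share an element $i$. Then $y_1\dots y_iy_\ell\dots y_{i+1}y_1$ is a cycle on $V(P)$, or a single edge if $\ell=2$. Since $\ell\le m$, some vertex of $A$ lies outside $P$. Follow a shortest path from it to $V(P)$, and then go round the cycle. The resulting path contradicts the choice of $P$. ∎

**Proof of Theorem 3.** The case $s=0$ is trivial. For $s\ge1$, the function $\varphi(d)=\binom d{s-1}$ is nondecreasing and convex on the nonnegative integers. Let $\rho_i\in\{0,\dots,m-1\}$ be the residue of $i$ modulo $m$. Counting each clique at its last vertex gives
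$$N_s(Y_{h,m})=F(h):=\sum_{i=0}^{h-1}\varphi(\rho_i).$$
Any $h$ consecutive terms of the sequence $\varphi(\rho_i)$ have sum at least $F(h)$, since after full periods are removed the remaining residues are distinct. Hence $F(h')+F(h)\le F(h'+h)$, and we may assume that $H$ is connected.

Repeatedly delete a vertex of minimum degree, obtaining graphs $H=H_{h-1}\supset\dots\supset H_0$, where $H_i$ has $i+1$ vertices. Put $d_i=\delta(H_i)\le i$. The vertex deleted from $H_i$ lies in at most $\varphi(d_i)$ of its $s$-cliques, so
$$N_s(H)\le\sum_{i=0}^{h-1}\varphi(d_i).$$
Lemma 5, with $A=H_i$ and $B=H_j$, gives
$$d_i+d_j\le m-1\qquad\text{whenever } i\ge m \text{ and } j\le i. \tag{$*$}$$

Call $i$ *bad* if $d_i>\rho_i$. Since $d_i\le i$, a bad index has the form $i=qm+\rho_i$ with $q\ge1$. Pair it with its mirror image $i^*=qm-1-\rho_i$ in the preceding period. By $(*)$, both $d_i$ and $d_{i^*}$ are at most $m-1-d_i$. Moreover,
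$$m-1-d_i<m-1-\rho_i=\rho_{i^*}.$$
So $i^*$ is not bad, and monotonicity and convexity give
$$\varphi(d_i)+\varphi(d_{i^*})\le\varphi(d_i)+\varphi(m-1-d_i)\le\varphi(\rho_i)+\varphi(\rho_{i^*}).$$
The map $i\mapsto i^*$ is injective, so the pairs are disjoint. Every unpaired index $j$ has $d_j\le\rho_j$. Summing gives $N_s(H)\le F(h)$. ∎

This completes the proof of Theorem 1.

## 4. Remarks

**A stronger statement.** The same proof gives the following. *Let $uv$ be an edge of a 2-connected graph $G$, let $\{u,v\}\subsetneq W\subseteq V(G)$, and let $k\ge4$ and $s\ge2$. If every cycle through $uv$ contains fewer than $k$ vertices of $W$, then $N_s(G[W])\le g_s(|W|,k)$.* Here $G[W]$ need not be connected.

Indeed, the injection in Lemma 4(a) sends subsets of $W$ to subsets of $W$. So the graph $H$ constructed for Theorem 2 satisfies $N_s(G[W])\le N_s(K_2\vee H_W)$, where $H_W=H[W\setminus\{u,v\}]$. By (2), $H_W$ has no path on more than $k-3$ vertices, and Theorem 3 applies as before.

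**Sources of the ideas.**

- The order used for Theorem 2 is the $st$-numbering of Lempel, Even and Cederbaum [10].
- The graph $K_1\vee G'$ is what results from applying the edge-switching of Kelmans [8] and Fan [5] from every vertex to $u$ in turn. Peeling is thus a closed form of the operation used in [7]. Removing a forest of earliest-neighbour edges is also familiar from the work of Nagamochi and Ibaraki [13].
- The path rotations are those of Pósa [14].
- Lemma 5 adapts Dirac's argument [2] to two nested subgraphs, in the spirit of the two cores in Kopylov's proof [9]. Counting cliques along a sequence of low-degree deletions follows Luo [11].
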